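\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cn}{{\cal C}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{MULTIDIMENSIONAL COSMOLOGY WITH A GENERALIZED MAXWELL FIELD
AND OTHER SOURCES:\\ ALL INTEGRABLE CASES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bronnikov's cosmologies in $D=2n$ dimensions with an $n$-form
field and a barotropic fluid. All integrable cases are determined for $D\ge8$,
and for $D=6$ in the presence of a massless scalar field. Integrability means
a complete set of first integrals, conserved at least on the Hamiltonian
constraint. They may be polynomial in the momenta, of any degree and with
arbitrary smooth local coefficients, or algebraic in the momenta, coordinates
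and exponentials. The result follows from a classification of all systems with
an indefinite flat kinetic metric of dimension at least three and a potential
equal to a finite sum of exponentials. Such a system is integrable if and only
if its exponents split into mutually orthogonal null vectors, collinear sets
and Toda sets spanning definite subspaces. For each $D\ge8$, Bronnikov's list
is completed by five one-parameter spatially flat families and by ten equations
of state with spatial curvature. The additional cases meet the physical range
exactly for $8\le D\le92$ (flat) and $14\le D\le92$ (curved).
\end{abstract}

\section{Introduction}

This paper completes the search for integrable cosmologies with a generalized
Maxwell field (GMF) begun by Bronnikov \cite{Br}. The GMF is an $n$-form in
$2n$ dimensions. In \cite{Br} it was coupled to a barotropic fluid, and several
families of equations of state were integrated. Whether there are others was
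not decided.

The model is a pseudo-Euclidean Toda-like system: its kinetic metric is flat
and Lorentzian, its potential is a sum of exponentials, and its energy is zero.
Cosmologies with many fluids, forms, dilatons and curved factor spaces have the
same structure \cite{GIM,IM}. The classes known to be integrable in any number
of variables are reviewed in \cite{GM}. Their exponents are collinear, mutually
orthogonal, or the roots of a Euclidean Toda chain.

For a positive definite metric, necessary conditions were found by Adler and
van Moerbeke \cite{AvM82} and by Kozlov and Treshchev \cite{KT}; see also
\cite{Em,BM,DP}. The latter authors consider integrals conserved at all energies,
with coefficients that are sums of exponentials. For indefinite metrics,
Emel'yanov and Tsygvintsev \cite{ET} showed that direct analogues of the
algebraically integrable chains have complex Kovalevskaya exponents. Related
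singularity tests appear in \cite{FW,Go}. Such tests concern the branching of
solutions and do not by themselves exclude polynomial integrals. Moreover, in
gravity an integral need only be conserved at zero energy. Dancer and Wang
\cite{DW} studied integrals of this kind for the cohomogeneity one Einstein
equations and obtained both examples and non-existence results.

We give a necessary and sufficient condition for integrability at zero energy.
It holds in every indefinite signature and every dimension $d\ge3$, for any
number of exponentials and any nonzero couplings. It shows that the known
mechanisms are the only ones: no irreducible integrable chain has exponents
spanning an indefinite space. The definite blocks in the answer are known, and
their integrability is quoted. What is new is that nothing else occurs. From
\cite{KT} we borrow the idea of following the exponents $ku+v$, where $u$ is a
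vertex of the convex hull. We also use Ziglin's lemma \cite{Zi}.

The theorem is stated in Section 2 and proved in Sections 3--5. Sections 6--8
apply it to cosmology. Throughout, vectors and covectors are identified by the
kinetic metric $(\ ,\ )$, and $(a,\pd_q)$ is the derivative along a vector $a$.
The Poisson bracket is fixed by $\{(a,q),(b,p)\}=(a,b)$.

\section{Field equations. Toda-like form and integrability}

The space-time of \cite{Br} is $\R\times M_1\times M_2\times M_3$, with
\begin{equation}
 ds^2=\e^{2\gamma}d\tau^2-\sum_i\e^{2\beta_i}ds_i^2,\qquad
 (N_1,N_2,N_3)=(3,m,m-2),\qquad m=n-1,
\end{equation}
where $N_i=\dim M_i$. The physical space $M_1$ has curvature $K_1=0,\pm1$, and
$M_2$, $M_3$ are Ricci-flat. The GMF is directed along $\R\times M_2$. The fluid
pressure in $M_i$ is $(a_i-1)\rho$. We put $h_i=1-a_i/2$, so that the physical
range $0\le a_i\le2$ becomes $0\le h_i\le1$.

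In harmonic time, $\gamma=\sum N_i\beta_i$, define
\begin{equation}
 x=m\beta_2,\qquad y=\sum_iN_ih_i\beta_i,\qquad z=\gamma-\beta_1 .
\end{equation}
The Einstein equations of \cite{Br} describe the zero-energy motion of
$q=(\beta_1,\beta_2,\beta_3)$ with the Lagrangian $\frac12(\dot q,\dot q)-U$, where
\begin{equation}\label{model}
 (\dot q,\dot q)=\sum_iN_i\dot\beta_i^2-\dot\gamma^2,\qquad
 U=Q^2\e^{2x}+\kappa\rho_0\e^{2y}-3K_1\e^{2z}.
\end{equation}
The constants $Q^2>0$ and $\kappa\rho_0>0$ measure the GMF charge and the
fluid density.

More generally, let $V=\R^d$, $d\ge3$, carry a nondegenerate indefinite form,
and let
\begin{equation}\label{H}
 H=T+U,\qquad T=\tfrac12(p,p),\qquad
 U=c_0+\sum_{u\in\Delta}c_u\e^{(u,q)} .
\end{equation}
Here $\Delta\subset V\setminus\{0\}$ is finite, all coefficients are real, and
$c_u\ne0$ for $u\in\Delta$. Write $\Delta_0=\Delta\cup\{0\}$. Denote the
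hypersurfaces $H=0$ and $T=0$ in phase space by $\Sigma$ and $\Cn$.

An {\it integral} is a locally defined function $I$ with $\{I,H\}=0$ on
$\Sigma$. We admit two kinds:
\begin{enumerate}
\item polynomials in $p$ whose coefficients are smooth on some ball in $V$;
\item analytic functions that are algebraic in $p$, $q$ and finitely many
exponentials $\e^{(a,q)}$, $a\in V$.
\end{enumerate}
Integrals of the first kind correspond to local Killing tensors of the Jacobi
metric $U\,(dq,dq)$.

Let $\Lambda$ be the span of $dH,dI_1,\dots,dI_k$, and let $\Lambda^\perp$ be
its orthogonal complement with respect to the Poisson bracket. The set
$I_1,\dots,I_k$ is {\it complete} if $\Lambda^\perp\subset\Lambda$ on some
open part of $\Sigma$. For integrals independent on $\Sigma$ this is equivalent to
\begin{equation}\label{rank}
 {\rm rank}\,\{I_a,I_b\}\le2(k-d+1).
\end{equation}
The case $k=d-1$ is Liouville integrability on the constraint, and $k>d-1$ is
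its noncommutative version. Adding integrals preserves completeness.

For a non-null vector $u$ put
\begin{equation}
 C_u(v)=2(u,v)/(u,u).
\end{equation}
A {\it Toda set} spans a positive or negative definite subspace of dimension
$r\ge2$. It consists of $r$ or $r+1$ vectors $u_i$ for which $C_{u_i}(u_j)$ is
an indecomposable Cartan matrix, of finite or affine type respectively, and
possibly of some halves $u_i/2$. A half $u_i/2$ is allowed only if
$C_{u_j}(u_i)\in\{0,-2\}$ for all $j\ne i$.

\step{Theorem.} {\it For the system (\ref{H}) the following are equivalent.
\begin{enumerate}
\item[(i)] There is a complete set of integrals of the two kinds above.
\item[(ii)] $\Delta$ is a union of mutually orthogonal subsets, each of which is
a single null vector, a set of multiples of one non-null vector, or a Toda set.
\item[(iii)] There are $d$ commuting functions, polynomial in $p$ and in the
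exponentials, which are conserved at all energies and independent at generic
points of $\Sigma$.
\end{enumerate}}

We call such systems {\it integrable}. Clearly (iii) implies (i). We now assume
(i) and derive (ii), taking $\Delta$ to be nonempty.

\section{Leading terms of the integrals}

Since $d\ge3$ and the form is indefinite, each quadric $T={\rm const}$ is
irreducible, and any real open piece of it is Zariski dense. Hence a polynomial
in $p$ that vanishes on an open piece of $\Sigma$ is divisible by $H$ over the
corresponding region of $V$. If its coefficients are analytic on $V$, it is
divisible by $H$ everywhere. The same holds for $\Cn$ and $T$.

\step{1. Algebraic integrals reduce to polynomial ones.}
We use Darboux polynomials and time reversal, in the spirit of \cite{MP}. Let
$R$ be the ring generated over $\mathbb C$ by $q$ and the $\e^{(a,q)}$, where
$a$ runs over a finitely generated group containing all exponents involved. It
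is a unique factorization domain.

Differentiating the minimal polynomial of an algebraic integral along the flow
shows that its coefficients are rational integrals. A rational integral $I$ is
in turn algebraic over the even integrals $I+I^-$ and $II^-$, where
$I^-(q,p)=I(q,-p)$. So it suffices to treat an even rational integral.
Inserting powers of $-T/U$, which equals 1 on $\Sigma$, we write it as $A/B$
with $A,B\in R[p]$ coprime and homogeneous in $p$ of the same degree.

The derivation $\delta=U(p,\pd_q)+T(\pd_qU,\pd_p)$ equals $U\,d/d\tau$ on
$\Sigma$. The polynomial $B\delta A-A\delta B$ is homogeneous and vanishes on
$\Sigma$, so it is zero. Thus $\delta A=\lambda A$ and $\delta B=\lambda B$,
with $\lambda\in R[p]$ linear in $p$.

One of $A,B$, say $B$, is not divisible by $T$. Extend the scalars of $R$ to the
function field of the cone $(p,p)=0$. Then $B\ne0$ and
$U(p,\pd_q)B=\lambda B$. The prime factors of $U$ stay prime, because
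$\mathbb C$ is algebraically closed. Write $B=gB'$, where $g\in R$ is a product
of such factors and $B'$ is coprime to $U$. Then $B'$ divides $(p,\pd_q)B'$.
This derivative has no new exponents and no higher degree in $q$. The quotient
is therefore independent of $q$, and it equals $(a,p)$ for an exponent $a$ of
$B'$. Consequently
\[
 \lambda/U=(p,\pd_q)\ln\bigl(g\e^{(a,q)}\bigr)
\]
on the cone, and by linearity for all $p$. So $A\e^{-(a,q)}/g$ and
$B\e^{-(a,q)}/g$ are integrals on any ball where $gU\ne0$. Taking real and
imaginary parts, we may assume that the complete set is of the first kind.

\step{2. The coefficients are exponential polynomials.}
Use orthonormal coordinates and reduce each integral modulo $H$, so that it is
at most linear in $p_1$. Its even and odd parts in $p$ are integrals, so we may
assume that it has definite parity. Write $I=\sum_jI^{(j)}$, with $I^{(j)}$
homogeneous of degree $l-2j$ and $I^{(0)}\ne0$. We call $f=I^{(0)}$ the
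{\it leading term}. Put
\[
 I_\ep=\sum_j\ep^jI^{(j)},\qquad H_\ep=T+\ep U .
\]
Rescaling $p$ in $\{I,H\}=GH$ gives $\{I_\ep,H_\ep\}=G_\ep H_\ep$, that is,
\begin{equation}\label{rec}
 \{I^{(j)},T\}-G^{(j)}T=G^{(j-1)}U-\{I^{(j-1)},U\}.
\end{equation}
With zero right-hand side this is the equation for conformal Killing tensors of
flat space. For $d\ge3$ its local solutions of a given degree, taken modulo
$T$, are polynomial in $q$ and form a finite-dimensional space \cite{Ea}. This
is a statement about a constant-coefficient system, and it does not depend on
the signature. In particular, $f$ is a polynomial in $q$ and $p$.

We claim that $I^{(j)}$ and $G^{(j)}$ are sums of polynomials times
$\e^{(a,q)}$, where $a$ is a sum of $j$ elements of $\Delta_0$. By induction the
right-hand side of (\ref{rec}) has this form. The operator on the left commutes
with $\pd_q$ and has a finite-dimensional kernel. So the $q$-derivatives of the
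solution span a finite-dimensional space, and the solution is an exponential
polynomial. A component whose exponent is nonzero and absent from the right-hand
side solves the homogeneous equation, and therefore vanishes. This proves the claim.

\step{3. The leading terms may be taken independent.}
This is Ziglin's lemma; we give the argument for our setting. Discard dependent
integrals, leaving $I_1,\dots,I_k$. Near a generic point of $\Cn$, solve
$H_\ep=0$ for $p_1$. The form $dI_{1,\ep}\wedge\dots\wedge dI_{k,\ep}$ in the
remaining variables is analytic in $\ep$ and not identically zero. Let $\nu$ be
its order at $\ep=0$.

If $\nu>0$, the polynomials $f_a$ satisfy a relation $P(f_1,\dots,f_k)=0$ on
$\Cn$. Take $P$ of least degree and weighted homogeneous, with weights
$\deg_pf_a$. Then $\pd_aP(f)\not\equiv0$ on $\Cn$ for some $a$. On $H_\ep=0$ we
have $P(I_\ep)=\ep^{b}I'_\ep$, where $I'$ is the reduced form of $P(I)$ and
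$b\ge1$. Replacing $I_a$ by $I'$ preserves $\Lambda$ at generic points and
lowers $\nu$ by $b$. After finitely many steps $\nu=0$.

The inequality (\ref{rank}) survives the limit $\ep\to0$. So the span of
$dT,df_1,\dots,df_k$ contains its own orthogonal complement at generic points of
$\Cn$. We use this in the following form.

\step{(P)} {\it If $\phi$ and $\psi$ commute with $T$ and with all $f_a$ on an
open part of $\Cn$, then on that part they are functionally dependent on the
$f_a$, and $\{\phi,\psi\}=0$.}

\step{4. Truncation.}
Let $u,v_1,\dots,v_r$, with $0\le r\le2$, be distinct elements of $\Delta$. Call
$(u;v_1,\dots,v_r)$ {\it isolated} if, for every $l\ge0$, the vector
$lu+\sum v_i$ is a sum of $l+r$ elements of $\Delta_0$ in only one way, up to
order. Put
\[
 \xi=\ep c_u\e^{(u,q)},\qquad \eta_i=\ep c_{v_i}\e^{(v_i,q)} .
\]
By item 2, the identity $\{I_\ep,H_\ep\}=G_\ep H_\ep$ holds in the ring generated
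by $q$, $p$ and the $\ep\e^{(a,q)}$, $a\in\Delta_0$. Among the monomials in the
last generators, keep $\xi^l$ times products of distinct $\eta_i$. By
isolation, every factor of a kept monomial is kept. The other monomials
therefore span an ideal, and this ideal is stable under $\{\cdot,H_\ep\}$.

In the quotient, $\eta_i^2=0$ and $H_\ep=T+\xi+\sum\eta_i$. Eliminating $\xi$ by
$H_\ep=0$, we obtain a polynomial
$A+\sum B_i\eta_i+B_{12}\eta_1\eta_2$ that is conserved by
\[
 \dot q=p,\qquad \dot p=Tu+\sum(u-v_i)\eta_i,\qquad \dot\eta_i=(v_i,p)\eta_i .
\]
Its coefficients are polynomials in $q,p$, and $A=f$ on $\Cn$. With
\[
 L_v=(p,\pd_q)+T(u,\pd_p)+(v,p),
\]
conservation means
\begin{align}
 L_0A&=0, \label{e0}\\
 L_{v_i}B_i&=(v_i-u,\pd_p)A, \label{e1}\\
 L_{v_1+v_2}B_{12}&=(v_1-u,\pd_p)B_2+(v_2-u,\pd_p)B_1 . \label{e2}
\end{align}
Equation (\ref{e1}) is present for $r\ge1$, and (\ref{e2}) for $r=2$.

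\section{Conditions on isolated exponents}

Put $\omega=(u,p)$. For $v$ not parallel to $u$, put also
\begin{equation}
 s=(v,p)/\omega,\qquad w=v-su .
\end{equation}
Then $(w,p)=0$, so both $s$ and $(w,q)$ commute with $T$. Since
$\pd_ps=w/\omega$,
\begin{equation}\label{nc}
 \{(w,q),s\}=\bigl[(v,v)-2s(u,v)+s^2(u,u)\bigr]/\omega .
\end{equation}
The function $s$ is not constant on any open part of $\Cn$. So (\ref{nc}) is
nonzero at generic points of $\Cn$ unless $(u,u)=(u,v)=0$.

\step{1. Non-null $u$.}
Use the variables $X=(u,q)$, $\omega$ and the projections $q_\perp,p_\perp$ onto
$u^\perp$. Then
\[
 L_v=\omega\pd_X+\tfrac12\bigl[\omega^2+(u,u)(p_\perp,p_\perp)\bigr]\pd_\omega
 +(p_\perp,\pd_{q_\perp})+\tfrac12C_u(v)\,\omega+(v,p_\perp).
\]
If $Z=b\,\omega^l+\dots$ has degree $l$ in $\omega$, the coefficient of
$\omega^{l+1}$ in $L_vZ$ is $\pd_Xb+\frac12[l+C_u(v)]b$. Since $b$ is polynomial
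in $X$, we have the following rule, valid for every vector $v$.

\step{(R)} {\it If $Z\ne0$ is a polynomial and $L_vZ$ does not depend on
$\omega$, then $\deg_\omega Z=-C_u(v)$, and the top coefficient of $Z$ does not
depend on $X$.}

\medskip
Applied to (\ref{e0}), the rule gives
\begin{equation}\label{Aperp}
 A=A(q_\perp,p_\perp),\qquad \{A,T\}=0 .
\end{equation}

Now let $(u;v)$ be isolated, with $v$ not parallel to $u$. The right-hand side
of (\ref{e1}) is $(v,\pd_p)A$, which does not depend on $\omega$. Suppose that
it vanishes for every integral $I_a$. Then each $A$ commutes with $(v,q)$, and
by the Jacobi identity with $(v,p)=\{(v,q),T\}$. By (\ref{Aperp}) it also
commutes with $(u,q)$ and $(u,p)$. Hence $s$ and $(w,q)$ commute with all $f_a$
on $\Cn$, and (\ref{nc}) contradicts (P). So $B_1\ne0$ for some integral, and
(R) gives
\begin{equation}\label{int}
 C_u(v)=-\deg_\omega B_1\in\{0,-1,-2,\dots\}.
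\end{equation}

\step{2. A shorter multiple of $u$.}
Let $(u;v,tu)$ be isolated, with $u$ non-null, $v$ not parallel to $u$,
$C_u(v)=-1$ and $0<t<1$. By (\ref{e1}) and (\ref{Aperp}), $L_{tu}B_2=0$. As
$C_u(tu)>0$, rule (R) gives $B_2=0$. For some integral, $B_1$ has degree exactly
one in $\omega$. The right-hand side of (\ref{e2}) is then
$(t-1)(u,u)\pd_\omega B_1$, which is nonzero and independent of $\omega$. By (R),
$\deg_\omega B_{12}=1-2t$. Therefore
\begin{equation}\label{half}
 t=\tfrac12 .
\end{equation}

\step{3. Null $u$.}
Let $(u;v)$ be isolated and $(u,u)=0$. We show that
\begin{equation}\label{null}
 (u,v)=0 .
\end{equation}
Suppose that $b=(u,v)\ne0$. For $\omega\ne0$ use as coordinates $T$ and the point
of $\Cn$ given by
\[
 \bar q=q-Tu/\omega^2,\qquad \bar p=p-Tu/\omega .
\]
In this calculation $s$ and $w$ are evaluated at $\bar p$. With
$\nabla=(\bar p,\pd_{\bar q})$ we have
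\[
 L_0=\nabla+\omega T\pd_T,\qquad L_v=L_0+s\omega+bT/\omega .
\]
Both $A$ and $B_1$ are polynomial in $T$ and $\bar q$, and $\nabla$ acts
nilpotently on such polynomials. So (\ref{e0}) gives $A=f(\bar q,\bar p)$ with
$\nabla f=0$.

The operator $(v-u,\pd_p)$ sends $\omega$ to $b$ and $T/\omega$ to $s-1$. Hence
it sends $\bar p$ to $w$ and $\bar q$ to $[bT/\omega^3-(s-1)/\omega]u$. Writing
$f_u=(u,\pd_{\bar q})f$, we bring (\ref{e1}) to the form
\[
 \Bigl(\nabla+\omega T\pd_T+s\omega+\frac{bT}{\omega}\Bigr)B_1
 =(w,\pd_{\bar p})f+\Bigl(\frac{bT}{\omega^3}-\frac{s-1}{\omega}\Bigr)f_u .
\]
The operator on the left raises the degree in $T$ by one. Thus $B_1$ does not
depend on $T$, and the terms linear in $T$ give $B_1=f_u/\omega^2$. Since
$\nabla f_u=0$, the remaining terms give, on $\Cn$,
\begin{equation}\label{n1}
 (w,\pd_p)f=(2s-1)f_u/\omega .
\end{equation}
Apply $\nabla$ to (\ref{n1}). The field $(w,\pd_p)$ is tangent to $\Cn$, and
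$[\nabla,(w,\pd_p)]=-(w,\pd_q)$. We get $(w,\pd_q)f=0$, that is, $\{f,s\}=0$.
Equation (\ref{n1}) now says that $f$ also commutes with
\[
 \phi=(w,q)+(2s-1)\ln|\omega| .
\]
This holds for every $f_a$, and $\{\phi,T\}=0$. But $\{\phi,s\}$ is given by
(\ref{nc}), which contradicts (P). This proves (\ref{null}).

\section{Integrable sets of exponents}

Let $\Pi$ be the convex hull of $\Delta_0$. By a vertex we mean a nonzero vertex
of $\Pi$. Each vertex is isolated, with $r=0$.

\step{1. The non-null vertices lie in two definite subspaces.}
Let $W$ be the group generated by the reflections in the non-null vertices,
acting on both $q$ and $p$. By (\ref{Aperp}), the $f_a$ are $W$-invariant on
$\Cn$ and commute there with $(u,p)$ for each such vertex $u$. By (P), $(u,p)$ is
algebraic over the field generated by the $f_a$. The group $W$ permutes the
roots of its minimal polynomial, and different vectors give different functions
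on $\Cn$. So the orbit $Wu$ is finite.

Thus $W$ acts as a finite group on the span $E$ of the non-null vertices. Choose
an invariant positive product $\langle\ ,\ \rangle$ on $E$ and write
$(a,b)=\langle a,Mb\rangle$ with $M$ symmetric. The reflection in $u$ preserves
both products, so $u$ has the same orthogonal complement in $E$ for both. Hence
$u$ is an eigenvector of $M$, and its eigenvalue has the sign of $(u,u)$. It
follows that the vertices of positive square span a positive definite space
$E_+$, those of negative square span a negative definite space $E_-$, and
$E_+\perp E_-$.

\step{2. The remaining exponents.}
Call $v$ a {\it partner} of a vertex $u$ if some linear function $\ell$ has its
unique maximum on $\Delta_0$ at $u$, and its unique maximum on
$\Delta\setminus\R u$ at $v$. Then $(u;v)$ is isolated. Indeed, any
decomposition of $lu+v$ into $l+1$ terms has a term outside $\R u$, and
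comparing the values of $\ell$ fixes all the terms.

An edge of $\Pi$ issuing from $u$ has direction $-u$ if it lies on $\R u$.
Otherwise its direction is $v-u$, where $v$ is the next point of $\Delta$ on the
edge. This $v$ is a partner: take a linear function maximal exactly on the
edge and tilt it slightly towards $u$. The edge directions generate a cone
containing $\Pi-u$.

If $u$ is null, it is orthogonal to all its edges by (\ref{null}). Hence
{\it a null vertex is orthogonal to all of $\Delta$}.

If $u$ is non-null, (\ref{int}) shows that $C_u$ decreases strictly along every
edge from $u$. So $u$ is the unique maximum of $C_u$ on $\Pi$. A small generic
perturbation of $C_u$ selects a partner among the maxima of $C_u$ on
$\Delta\setminus\R u$. By (\ref{int}) again,
\begin{equation}\label{obtuse}
 C_u(v)\le0\qquad\mbox{for all }v\in\Delta\setminus\R u .
\end{equation}

Suppose that $v\in\Delta$ is parallel to no non-null vertex. Write it as a
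nonnegative combination of vertices, and collect the terms into
$v=v_++v_-+v_0$ according to the signs of their squares. By (\ref{obtuse}),
\[
 (v_+,v_+)=(v,v_+)\le0,\qquad (v_-,v_-)=(v,v_-)\ge0 .
\]
Since $v_\pm\in E_\pm$, both vanish. So $v=v_0$ is null and orthogonal to all of
$\Delta$.

\step{3. The definite blocks.}
Join two non-null exponents if they are not orthogonal, and let $\Gamma$ be a
connected component. It lies in $E_+$ or in $E_-$. The numbers $C_u(v)$ do not
change with the sign of the form, so assume $\Gamma\subset E_+$. If $\Gamma$
spans a line there is nothing to prove. Let it span a space of dimension $r\ge2$.

Each vertex $u\in\Gamma$ has a non-parallel vertex $v$ with $(u,v)<0$. Applying
(\ref{obtuse}) at $v$, we see that the multiples of $u$ in $\Gamma$ are of the
form $tu$ with $0<t\le1$. So distinct vertices in $\Gamma$ are non-parallel and
have nonpositive products.

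A relation $\sum\lambda_uu=0$ between these vertices then implies
$\sum|\lambda_u|u=0$, because the second sum is no longer than the first. By
connectedness, no coefficient of a nontrivial relation vanishes. So there are
either $r$ vertices, or $r+1$ vertices with one relation whose coefficients are
all positive.

Any two vertices $u,v\in\Gamma$ therefore belong to a basis of vertices in which
the omitted vertex, if any, has negative coordinates. Let $\ell_u,\ell_v$ be the
coordinate functions, extended by zero on $\Gamma^\perp$. On $\Delta_0$, the
function $\ell_u$ is at most 1 and is positive only on multiples of $u$. The
same holds for $\ell_v$ and $v$.

Let $v'\in\Gamma$ be a multiple of $v$. In a decomposition of $lu+v'$ into $l+1$
terms, one term is a multiple of $v$. The other $l$ terms have $\ell_u$-sum $l$,
so they all equal $u$. Thus $(u;v')$ is isolated, and $C_u(v')$ is an integer by
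(\ref{int}). In particular the vertices have an indecomposable Cartan matrix.
Its symmetrization is positive definite or semidefinite of corank one, so it is
of finite or affine type \cite[Ch.~4]{Kac}.

Suppose finally that $tu\in\Gamma$ with $t<1$, and take the largest such $t$.
Let $v\ne u$ be any vertex with $(u,v)\ne0$. Both $C_v(u)$ and $tC_v(u)$ are
negative integers, and $C_u(v)C_v(u)<4$. Hence $C_u(v)=-1$ and
$C_v(u)\in\{-2,-3\}$. In a decomposition of $lu+v+tu$ into $l+2$ terms, one term
is a multiple of $v$. The other $l+1$ terms have $\ell_u$-sum $l+t$, and each
value is either 1 or at most $t$. So $(u;v,tu)$ is isolated, and (\ref{half})
gives $t=\frac12$. Integrality then forces $C_v(u)=-2$ and excludes any further
multiple of $u$.

Thus $\Gamma$ is a Toda set, and (i) implies (ii).

\step{4. Sufficiency.}
Assume (ii). Then $V$ is the orthogonal sum of the spans of the non-null subsets
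and a space $V_0$ containing the null exponents. The Hamiltonian splits
accordingly. A one-dimensional block has its energy as an integral.

A Toda block of dimension $r$ has $r$ independent commuting integrals,
polynomial in $p$ and the $c_u\e^{(u,q)}$, for all values of the couplings.
Without halves this is the integrability of the open and periodic Toda chains
\cite{Bo,Ko,AvM80}. By inspection of the Dynkin diagrams, a set with halves is
contained, up to scale and isometry, in one of
\[
 \{e_i-e_{i+1},\ -e_1,\ -2e_1,\ e_r,\ 2e_r\},\qquad
 \{e_i-e_{i+1},\ -e_1,\ -2e_1,\ e_{r-1}+e_r\},
\]
where the $e_i$ are orthonormal and $1\le i<r$. The first is Sklyanin's chain
\cite{Sk}. For the second see \cite{KT,DP} and, for arbitrary couplings,
\cite{Os}. A negative definite block reduces to a positive one on changing the
sign of its Hamiltonian.

On $V_0$, summing and multiplying over the null exponents, put
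\[
 P=p+\sum\frac{c_u\e^{(u,q)}}{(u,p)}\,u,\qquad \Omega=\prod(u,p).
\]
All the functions $(u,q)$ and $(u,p)$ commute with each other. It follows
directly that the components of $P$ are conserved and commute. Moreover
$(u,P)=(u,p)$, and $\pd P/\pd p$ is unipotent. So the components of $\Omega P$
are commuting polynomial integrals, independent where $\Omega\ne0$.

Neither $\Omega$ nor a nonzero Jacobian minor of a definite block is divisible by
$H$; the latter does not involve all the momenta. So the $d$ integrals are
independent at generic points of $\Sigma$. This gives (iii) and completes the
proof.

\section{Models with matter: $K_1=0$}

We return to (\ref{model}) with $n>3$, so that $d=3$ and $m\ge3$. The inverse
kinetic metric is $\delta^{ij}/N_i-1/(2m)$. Regarding $x,y,z$ as vectors, we find
\begin{gather}
 (x,x)=\tfrac12m,\qquad (z,z)=-\tfrac23,\qquad (x,z)=0,\qquad (y,z)=-h_1,
 \nonumber\\
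 (x,y)=\tfrac12(mh_2-\sigma),\qquad (y,y)=\frac2m(x,y)^2+\Phi, \label{gram}
\end{gather}
where
\[
 \sigma=3h_1+(m-2)h_3,\qquad
 \Phi=3h_1^2+(m-2)h_3^2-\frac{\sigma^2}{m}
     =\frac{m-2}{2m}(2h_3-3h_1)^2-\frac32h_1^2 .
\]
For $K_1=0$ the exponents are $2x$ and $2y$. By the Theorem there are exactly
three possibilities.

\step{1.} $y$ is a multiple of $x$, that is, $a_1=a_3=2$.

\step{2.} $(x,y)=0$, that is, $2+(n-1)a_2=3a_1+(n-3)a_3$.

\step{3.} $C_x(y)=-j$ and $C_y(x)=-k$, where $(j,k)$ is $(1,1)$ for the algebra
$A_2$, $(1,2)$ or $(2,1)$ for $B_2$, and $(1,3)$ or $(3,1)$ for $G_2$. By
(\ref{gram}) this means
\begin{equation}\label{toda}
 h_2=\frac{\sigma}{m}-\frac j2,\qquad \Phi=\frac{jm(4-jk)}{8k}.
\end{equation}

Cases 1 and 2 are the families of \cite{Br}. Case 3 consists of five hyperbolas
in the space of equations of state. We now find when they meet the physical range.

Put $S=\sum N_ih_i$. In that range $(y,y)\le S-S^2/(2m)\le m/2$. Equality requires
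$S=m$ and all $h_i\in\{0,1\}$, and then $(x,y)=\pm m/2$. For $k=1$ we need
$(y,y)=jm/2$ and $(x,y)=-jm/4$, which is therefore impossible. This leaves
$j=1$, with $\Phi=m/8$ for $B_2$ and $\Phi=m/24$ for $G_2$.

The admissible points $(h_1,h_3)$ fill the part of the unit square where
$\sigma\ge m/2$. The function $\Phi$ is convex in $h_3$ and along each side of
this polygon, so its maximum is attained at a corner. Also $\Phi(1,1)<0$, so
every value between zero and the maximum is taken.

For $m=3$ the corner values are $\frac13,0,0,-\frac43$, and only $G_2$ occurs.
For $m\ge4$ the corner $(0,1)$ gives $\Phi=2(m-2)/m$. For $m\ge14$ this is the
maximum: the other corner with $h_1=0$ gives less, and the corner with $h_1=1$,
$\sigma=m/2$ gives $2m/(m-2)-\frac32\le\frac56$. Finally, $2(m-2)/m$ exceeds
$m/8$ for $4\le m\le13$, and exceeds $m/24$ for $4\le m\le45$; beyond these
ranges it is smaller.

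Thus one-parameter families of case 3 with physical equations of state exist
exactly for
\begin{equation}
 10\le D\le28\quad(B_2),\qquad 8\le D\le92\quad(G_2).
\end{equation}

\section{Models with matter: $K_1=\pm1$}

The exponent $2z$ is timelike, and a Lorentzian space has no negative definite
plane. So $z$ cannot belong to a Toda set, and $y$ must be parallel or
orthogonal to it.

\step{1.} $y$ is a multiple of $z$, that is, $a_2=a_3=\frac32a_1-1$. Then
$(x,y)=0$ and the model is integrable, as found in \cite{Br}.

\step{2.} $(y,z)=0$, that is, $a_1=2$. Then $z$ decouples, and the pair $x,y$
must belong to one of the three cases of Section 6. The first two give the
families $a_3=2$ and $(n-1)a_2-(n-3)a_3=4$ of \cite{Br}. The third gives ten
isolated equations of state:
\begin{equation}\label{ten}
 h_1=0,\qquad h_3=\pm\frac m4\sqrt{\frac{j(4-jk)}{k(m-2)}},\qquad
 h_2=\frac{m-2}{m}h_3-\frac j2 .
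\end{equation}
For $(j,k)=(1,2)$ the conditions $h_2\ge0$ and $h_3\le1$ read $6\le m\le13$. For
$(1,3)$ they read $14\le m\le45$. So exactly one of the ten is physical in each
even dimension with
\begin{equation}
 14\le D\le28\quad(B_2),\qquad 30\le D\le92\quad(G_2),
\end{equation}
and none is physical otherwise. For example, $(a_1,a_2,a_3)=(2,2,\frac12)$ for
$D=14$, and $(2,2,\frac56)$ for $D=30$.

These models are solved by the known formulas for open Toda chains \cite{Ko},
also used for black holes in \cite{Lu}. We write out the physical $B_2$ case.
Its equations are
\[
 \ddot x=-mQ^2\e^{2x}+\tfrac12m\kappa\rho_0\e^{2y},\qquad
 \ddot y=\tfrac12m\bigl(Q^2\e^{2x}-\kappa\rho_0\e^{2y}\bigr),\qquad
 \ddot z=-4K_1\e^{2z}.
\]
Let $\lambda_1>\lambda_2>0$ and $\theta_i=\lambda_i(\tau-\tau_i)$, and put
\begin{align*}
 g_1&=2\lambda_1\lambda_2(1-\sinh\theta_1\sinh\theta_2)
      +(\lambda_1^2+\lambda_2^2)\cosh\theta_1\cosh\theta_2,\\
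 g_2&=\lambda_2\cosh\theta_1+\lambda_1\cosh\theta_2 .
\end{align*}
These functions satisfy
$g_1\ddot g_1-\dot g_1^2=(\lambda_1^2-\lambda_2^2)^2g_2^2$ and
$g_2\ddot g_2-\dot g_2^2=\lambda_1\lambda_2g_1$. Hence the equations are solved by
\begin{equation}
 \e^{2x}=\frac{(\lambda_1^2-\lambda_2^2)^2g_2^2}{mQ^2g_1^2},\qquad
 \e^{2y}=\frac{2\lambda_1\lambda_2g_1}{m\kappa\rho_0g_2^2},\qquad
 \e^{-z}=\frac2\mu\times
 \begin{cases}\cosh\mu\tau,&K_1=1,\\ \sinh\mu\tau,&K_1=-1.\end{cases}
\end{equation}
The constraint, evaluated as $\tau\to\infty$, is
\begin{equation}\label{con}
 \tfrac34\mu^2=(\lambda_1^2+\lambda_2^2)/m .
\end{equation}
The scale factors follow from $\beta_2=x/m$, $(m-2)h_3\beta_3=y-h_2x$ and
$2\beta_1=z-x-(m-2)\beta_3$.

\section{Inclusion of a scalar field and other sources}

A massless scalar field $\varphi$ adds a spacelike coordinate on which $U$ does
not depend. An additional stiff fluid changes only $c_0$. Neither affects
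condition (ii), so the lists of Sections 6 and 7 stay the same. The scalar field
adds the constant $\kappa\dot\varphi^2$ to the right-hand side of (\ref{con}).

For $D=6$ the space $M_3$ is absent, and the scalar field raises $d$ from 2 to 3.
The vectors $x,y,z$ lie in a Lorentzian plane, which contains no Toda set. So the
model with a scalar field is integrable if and only if $a_1=2$ or
$a_2=\frac32a_1-1$, for any $K_1$. These are exactly the cases of \cite{Br}.

The Theorem applies equally to any number of fluids, forms, dilatons and
curvature terms, provided the model has the form (\ref{H}). In Lorentzian
signature, orthogonal non-spacelike vectors are null and parallel. So in an
integrable model with $d\ge3$ all non-spacelike exponents lie on one line, and
this line is orthogonal to the spacelike ones. The curvatures of two different
factor spaces give non-parallel timelike exponents \cite{GM}. A model with
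$d\ge3$ whose potential contains both terms is therefore never integrable,
whatever other sources it has.

The result has two limits. First, it concerns the integrals defined in
Section 2, and it does not exclude particular exact solutions or transcendental
integrals. Second, the assumption $d\ge3$ cannot be dropped. For
$H=p_1p_2+\e^{q_1}g(q_2)$, written in canonical variables, $\e^{-q_1}p_1$ is
conserved on $H=0$ for every function $g$. This and other exceptional
two-variable systems are described in \cite{GM}. In particular, the $D=6$ model
without a scalar field is not classified here.

\begin{thebibliography}{99}\small
\bibitem{Br} K.A. Bronnikov, Grav. Cosmol. {\bf 3}, 65 (1997); gr-qc/9704012.
\bibitem{GIM} V.R. Gavrilov, V.D. Ivashchuk and V.N. Melnikov,
J. Math. Phys. {\bf 36}, 5829 (1995); see also gr-qc/9407019.
\bibitem{IM} V.D. Ivashchuk and V.N. Melnikov, Class. Quantum Grav. {\bf 18},
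R87 (2001); hep-th/0110274.
\bibitem{GM} V.R. Gavrilov and V.N. Melnikov, ``Integration of $D$-dimensional
2-factor spaces cosmological models by reducing to the generalized
Emden--Fowler equation'', gr-qc/9801042.
\bibitem{AvM82} M. Adler and P. van Moerbeke, Commun. Math. Phys. {\bf 83}, 83
(1982).
\bibitem{KT} V.V. Kozlov and D.V. Treshchev, Math. USSR-Izv. {\bf 34}, 555 (1990).
\bibitem{Em} K.V. Emel'yanov, Math. Notes {\bf 67}, 672 (2000).
\bibitem{BM} A.V. Borisov and I.S. Mamaev, Dokl. Math. {\bf 69}, 131 (2004).
\bibitem{DP} P.A. Damianou and V. Papageorgiou, ``The last integrable case of
Kozlov--Treshchev Birkhoff integrable potentials'', math-ph/0701027.
\bibitem{ET} K.V. Emel'yanov and A.V. Tsygvintsev, Sb. Math. {\bf 191}, 1459
(2000).
\bibitem{FW} A. Fring and S. Whittington, ``Lorentzian Toda field theories'',
arXiv:2005.13582.
\bibitem{Go} P.P. Goldstein, ``A multipurpose system of ordinary differential
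equations with exponential nonlinearity'', arXiv:2611.23515.
\bibitem{DW} A. Dancer and M.Y. Wang, J. Reine Angew. Math. {\bf 524}, 97 (2000).
\bibitem{Zi} S.L. Ziglin, Funct. Anal. Appl. {\bf 16}, 181 (1982); see also
{\bf 25}, 235 (1991).
\bibitem{MP} A.J. Maciejewski and M. Przybylska, Phys. Lett. A {\bf 326}, 219
(2004).
\bibitem{Ea} M. Eastwood, Ann. of Math. {\bf 161}, 1645 (2005).
\bibitem{Kac} V.G. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{Bo} O.I. Bogoyavlensky, Commun. Math. Phys. {\bf 51}, 201 (1976).
\bibitem{Ko} B. Kostant, Adv. Math. {\bf 34}, 195 (1979).
\bibitem{AvM80} M. Adler and P. van Moerbeke, Adv. Math. {\bf 38}, 267 (1980).
\bibitem{Sk} E.K. Sklyanin, J. Phys. A {\bf 21}, 2375 (1988).
\bibitem{Os} T. Oshima, ``Completely integrable systems associated with classical
root systems'', SIGMA {\bf 3}, 061 (2007).
\bibitem{Lu} H. Lu, P.-Y. Wu, Z.-H. Wu and W. Zhao, ``Exact Toda black holes of
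rank-2 Lie groups'', arXiv:2604.14288.
\end{thebibliography}

\end{document}
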